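# A short proof of local well-posedness for dispersive equations with bounded data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao proved that dispersive equations with polynomial, possibly derivative, nonlinearity are locally well-posed in uniformly local Sobolev spaces adapted to the dispersion relation. We give a short, self-contained proof of the full theorem. The local norms of the dyadic pieces of a solution satisfy a linear integral inequality governed by one fixed nonnegative matrix. Exponentiating this matrix gives an explicit majorant, which yields both the a priori bound and strong continuity. The proof needs no paraproducts, linear propagator, higher-regularity estimates or Bona–Smith argument.

## 1. Introduction

### The theorem

Let $d\ge1$ and $\sigma>0$. We study complex-valued solutions of

$$\partial_tu+A(D)u=F(u),\qquad F(u)=\mathcal N(u)-Q(u)\cdot\nabla u. \tag{1}$$

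Here $\mathcal N:\mathbb C\to\mathbb C$ and $Q:\mathbb C\to\mathbb R^d$ are polynomials in $u,\bar u$. This includes the coefficients $\mathcal Q(|u|^2)$ of [Z]. The symbol $A:\mathbb R^d\to i\mathbb R$ is continuous, is smooth away from the origin, and satisfies

$$|\nabla^nA(\xi)|\le C_n\langle\xi\rangle^{\sigma+1-n}\qquad(\xi\ne0,\ n\ge0). \tag{2}$$

The reality of $Q$ and the continuity of $A$ at $0$ are used tacitly in [Z]. Section 7 shows that the theorem is false if either is dropped.

Fix a smooth, real, radial $\phi$ that equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge11/10$. The letters $K,L,M,N$ denote elements of $\{1,2,4,\dots\}$. Put $S_N=\phi(D/N)$, with $S_\lambda=0$ for $\lambda<1$ and $S_\infty=I$. Put $P_N=S_N-S_{N/2}$ and $f_N=P_Nf$. Define

$$\|f\|_{(N)}=\sup_{y\in\mathbb R^d}\|f\|_{L^2(B(y,N^\sigma))},\qquad \|f\|_{X^s}^2=\sum_NN^{2s}\|f_N\|_{(N)}^2 .$$

Balls, cubes and smooth cutoffs of size $N^\sigma$ give equivalent norms, by covering. Thus $X^s$ is the space $\ell^\infty_{\mathsf A(\xi)}H^s$ of [Z]. We write $C_TY=C([0,T];Y)$. Solutions are understood in the sense of distributions.

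**Theorem (Zhao [Z]).** *Let $\theta=1$ if $Q\not\equiv0$ and $\theta=0$ if $Q\equiv0$. Let $s>d/2+\theta$. For every $R>0$ there are $T_R,C_R>0$ such that the following hold.*

**(a)** *Every $u_0$ with $\|u_0\|_{X^s}<R$ is the initial value of a solution $u\in C_{T_R}X^s$ of (1).*

**(b)** *If $T\le T_R$ and $u,v\in C_TX^s$ are solutions whose data have $X^s$ norm less than $R$, then*
$$\|u-v\|_{C_TX^0}\le C_R\|u(0)-v(0)\|_{X^0}.$$

**(c)** *For any $T$, if $u^n,u\in C_TX^s$ are solutions and $u^n(0)\to u(0)$ in $X^s$, then $u^n\to u$ in $C_TX^s$.*

**(d)** *If $Q\equiv0$, then (b) also holds with $X^s$ in place of $X^0$.*

*For arbitrary $T$, (b) and (d) hold with a constant depending on $T$ and the $C_TX^s$ norms of $u,v$. In particular, solutions are unique.*

### Previous work

Kato [Ka] used uniformly local Sobolev spaces for hyperbolic systems. The spaces $X^s$ and the theorem are due to Zhao, who adapted the frequency-dependent cubes of Marzuola, Metcalfe and Tataru [MMT]. Zhao's is the only proof of the theorem that I know. Later results for non-decaying data, such as [Kl, S], treat particular equations in other spaces.

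Zhao uses paradifferential energy estimates. He obtains continuity from the frequency-envelope form [T, IT] of the Bona–Smith argument [BS]. An abstract version of that last step is proved in [ABITZ]. It takes the flow map, a weak Lipschitz bound and a tame higher-order bound as inputs.

### What is new

The contribution is the proof. A polynomial in the part of $u$ with frequencies far below $N$ has no frequency-$N$ component. Subtracting it leaves a transport term and errors controlled by the high-frequency tail of $u$. Since $\|\cdot\|_{(N)}$ increases with $N$, the sequence $a_N=\|u_N\|_{(N)}$ satisfies, when $\mathcal N(0)=0$,

$$a_N(t)\le C_0a_N(0)+\Gamma\int_0^t\sum_{M\gtrsim N}a_M(t')\,dt'.$$

We solve this inequality entry by entry, before summing over $N$. The resulting savings are as follows.

| In [Z] | Here |
|---|---|
| Paraproduct estimates, product and chain rules, paradifferential equation (§§3, 5) | One low/high splitting and a commutator bound (Lemma 3) |
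| Energy estimates for the linear, nonlinear and regularised equations (§§4–6) | One symmetrisation identity (Lemma 1) |
| Linear propagator and Duhamel iteration (§§4, 6) | Picard's theorem for an ODE |
| Two difference estimates (§§5, 6) | One (Proposition 4) |
| Higher-order bounds, interpolation and frequency envelopes (§7, with [IT]) | The majorant already obtained in the a priori estimate |

Several ingredients are classical. Estimate (7) is Friedrichs' lemma [F]. Frequency truncation and commutator bounds like Lemma 3 are standard in Besov spaces [BCD]. Upgrading convergence in a weaker norm through uniformly small tails is also a known idea; see [KT] and [MMT, §5.7]. All estimates that we use are proved below.

## 2. The norms

Put $r=s-\theta>d/2$. Implicit constants may depend on $d,\sigma,s,\phi,A,Q,\mathcal N$, but never on $K,L,M,N$. We write $C_b^j$ for the functions with bounded continuous derivatives up to order $j$, and $\partial$ for any first-order spatial derivative.

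**Basic bounds.** Minkowski's inequality and a covering argument give

$$\|k*f\|_{(N)}\le\|k\|_{L^1}\|f\|_{(N)},\qquad \|f\|_{(N)}\le\|f\|_{(2N)}\lesssim\|f\|_{(N)}. \tag{3}$$

The kernel of $S_M$ is $\kappa_M=M^d\kappa(M\,\cdot)$, with $\kappa$ real, even and Schwartz. So $S_M$ and $P_M$ are uniformly bounded in each norm $\|\cdot\|_{(N)}$ and on $C_b^j$. Their symbols are supported in $|\xi|<2M$. For $M\ge2$, the symbol of $P_M$ is also supported in $|\xi|\ge M/2$.

Since $f_M=\kappa_{2M}*f_M$, we have

$$\|\partial f_M\|_{(N)}\lesssim M\|f_M\|_{(N)},\qquad \|f_M\|_\infty\lesssim M^{d/2}\|f_M\|_{(1)}. \tag{4}$$

For the second bound, use $|f_M(x)|\le\|\langle z\rangle^d\kappa_{2M}\|_{L^2}\|\langle z\rangle^{-d}f_M(x-z)\|_{L^2_z}$ and split the last integral into unit cubes.

By (4), $\partial:X^{r+1}\to X^r$ is bounded. For $j=0,1$, it also follows that $X^{r+j}\hookrightarrow C_b^j$, with $\sum f_M$ converging absolutely in $C_b^j$. A Cauchy sequence in $X^s$ therefore has a uniform limit, and converges to it in $X^s$ by Fatou's lemma. Thus $X^s$ is complete.

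Since $P_N(I-S_K)=0$ for $N<K$, (3) gives

$$S_Kf\to f\ \text{ in }X^s\ \text{ for }f\in X^s,\qquad \|f-S_Kf\|_{X^0}\lesssim K^{-r}\|f\|_{X^r}. \tag{5}$$

**The tail operator.** Write $p(f)=(\|f_N\|_{(N)})_N$ and $\|a\|_{\ell^2_\alpha}=\|(N^\alpha a_N)_N\|_{\ell^2}$, so that $\|f\|_{X^\alpha}=\|p(f)\|_{\ell^2_\alpha}$. Inequalities between sequences are entrywise.

Let $m\ge2$ be at least the total degree of $F$ in $(u,\bar u,\nabla u)$. Fix a dyadic $\Lambda\ge4m$ and set

$$(\mathcal Ha)_N=\sum_{M>N/\Lambda}a_M .$$

This is the sum of the shifts $a\mapsto(a_{2^nN})_N$ over integers $n$ with $2^n>1/\Lambda$, where entries with index below $1$ are zero. The $n$-th shift has norm at most $2^{-n\alpha}$ on $\ell^2_\alpha$. Hence $\mathcal H$ is bounded on $\ell^2_\alpha$ for every $\alpha>0$. By (3), for $f\in X^r$,

$$\|f-S_{N/\Lambda}f\|_{(N)}\le\sum_{M>N/\Lambda}\|f_M\|_{(N)}\lesssim(\mathcal Hp(f))_N. \tag{6}$$

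**Products.** With $S=S_{N/\Lambda}$, the Fourier supports give $P_N(Sf\cdot Sg)=0$. Therefore $P_N(fg)=P_N\big((f-Sf)g+Sf\,(g-Sg)\big)$, and (6) yields

$$p(fg)\lesssim\|g\|_\infty\mathcal Hp(f)+\|f\|_\infty\mathcal Hp(g).$$

So $X^r$ and $X^s$ are algebras. They contain the constants, and conjugation preserves their norms. In particular, $F$ maps bounded subsets of $X^s$ to bounded subsets of $X^r$.

**Friedrichs' lemma.** For $b,f\in C_b^1$, integration by parts gives

$$[S_M,b]\partial f(x)=\int\Big((\partial\kappa_M)(x-y)\big(b(y)-b(x)\big)-\kappa_M(x-y)\,\partial b(y)\Big)f(y)\,dy.$$

The $L^1$ norm of $|z||\nabla\kappa_M(z)|+|\kappa_M(z)|$ does not depend on $M$. Hence (3) gives

$$\|[S_M,b]\partial f\|_{(N)}+\|[P_M,b]\partial f\|_{(N)}\lesssim\|\nabla b\|_\infty\|f\|_{(N)}. \tag{7}$$

## 3. An energy inequality at one frequency

Choose a real $\eta\in C_c^\infty(\mathbb R^d\setminus\{0\})$ equal to $1$ on $1/2\le|\xi|\le2$. Define kernels by $\hat k_1=A\,\phi(\cdot/2)$ and $\hat k_N=A\,\eta(\cdot/N)$ for $N\ge2$. Since $A$ is purely imaginary, they are *skew*, meaning that $k_N(-z)=-\overline{k_N(z)}$. They are also integrable, and

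$$\int|k_N(z)|\min(1,|z|/N^\sigma)\,dz\lesssim1. \tag{8}$$

Indeed, for $N\ge2$ the functions $N^{-\sigma-1}A(N\xi)\eta(\xi)$ form a bounded subset of Schwartz space by (2). Rescaling gives $\int|z||k_N|\lesssim N^\sigma$.

For $N=1$ it suffices, by Cauchy–Schwarz, to check that $\hat k_1\in H^d$. If $d=1$, then $\hat k_1$ is Lipschitz with compact support. If $d\ge2$, then (2) makes every derivative of $A$ Lipschitz on the punctured unit ball, so $A$ is smooth at $0$. This proves (8).

In particular, $A(D)f=k_1*f_1+((1-\phi)A)(D)f$ makes sense for bounded $f$, and $P_NA(D)f=k_N*f_N$.

We treat (1) together with its truncations

$$\partial_tu+A(D)u=S_KF(u),\qquad K\le\infty. \tag{$1_K$}$$

A function $u\in C_TX^s$ solves $(1_K)$ exactly when, for every $N$,

$$\partial_tu_N+k_N*u_N=S_KP_NF(u). \tag{9}$$

In that case $u_N\in C^1([0,T];C_b)$, because the other terms of (9) lie in $C_TC_b$.

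**Lemma 1.** *Let $K\le\infty$, let $b\in C_TC_b^1$ be $\mathbb R^d$-valued, and let $g\in C_TC_b$. Suppose that $v\in C^1([0,T];C_b)$ satisfies $S_{2N}v=v$ and*
$$\partial_tv+k_N*v+S_K(b\cdot\nabla v)=g.$$
*Then*
$$\|v(t)\|_{(N)}\lesssim\|v(0)\|_{(N)}+\int_0^tG(t')\,dt',\qquad G=(1+\|b\|_{C_b^1})\|v\|_{(N)}+\|g\|_{(N)}.$$

*Proof.* Let $B$ be a ball of radius $N^\sigma$, and let $2B$ be its double. Let $k\in L^1$ be skew, and let $\omega$ be real, bounded and supported in $2B$. Exchanging the two variables in the conjugate integral gives

$$2\operatorname{Re}\int\omega\,\bar v\,(k*v)\,dx=\iint k(z)\big(\omega(x)-\omega(x-z)\big)\overline{v(x)}\,v(x-z)\,dx\,dz.$$

For fixed $z$, the integrand vanishes unless $x\in2B\cup(2B+z)$. By Cauchy–Schwarz on these two balls,

$$\Big|\operatorname{Re}\int\omega\,\bar v\,(k*v)\,dx\Big|\lesssim\|v\|_{(N)}^2\int|k(z)|\,\|\omega-\omega(\cdot-z)\|_\infty\,dz. \tag{10}$$

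Put $M=K$ if $K<\infty$, and $M=2N$ if $K=\infty$. In both cases the equation reads

$$\partial_tv=-k_N*v-\sum_{l=1}^db_l\,\big((\partial_l\kappa_M)*v\big)-[S_K,b]\cdot\nabla v+g.$$

Multiply by $\rho\bar v$, where $\rho(x)=(1-N^{-\sigma}\operatorname{dist}(x,B))_+$. Then integrate in $x$ and take real parts.

- For the first term, use (10) with $\omega=\rho$, followed by (8).
- For the sum, use (10) with $\omega=\rho b_l$, whose Lipschitz constant is $\lesssim\|b\|_{C_b^1}$. The kernel $\partial_l\kappa_M$ is real and odd, hence skew, and $\int|z||\partial_l\kappa_M|$ does not depend on $M$.
- For the last two terms, use Cauchy–Schwarz and (7). The commutator is zero if $K=\infty$.

We obtain $\frac d{dt}\int\rho|v|^2\lesssim G\|v\|_{(N)}$. Integrate in time and take the supremum over $B$. Then $\mu=\sup_{[0,t]}\|v\|_{(N)}$, which is finite, satisfies

$$\mu^2\lesssim\mu\Big(\|v(0)\|_{(N)}+\int_0^tG\Big).$$

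This proves the lemma. ∎

## 4. An explicit majorant

Let $\delta=(1,0,0,\dots)$. Its only role is to allow $\mathcal N(0)\neq0$.

**Proposition 2.** *For every $R>0$ there are $T_R,R'>0$ and a bounded linear operator $\mathcal U_R$ on $\ell^2_s$ with the following property. If $K\le\infty$, $T\le T_R$, and $u\in C_TX^s$ solves $(1_K)$ with $\|u(0)\|_{X^s}<R$, then*

$$p(u(t))\le\mathcal U_R\big(p(u(0))+\delta\big)\quad\text{and}\quad\|u(t)\|_{X^s}\le R'\qquad(0\le t\le T).$$

*Proof.* Suppose first that $\|u(t)\|_{X^s}\le R'$ on an interval $[0,\tau]\subset[0,T]$, with $R'$ to be chosen. Then $\|u\|_{C_b^\theta}\lesssim R'$ there. Fix $N$ and write

$$b=Q(u),\qquad u^\flat=S_{N/\Lambda}u,\qquad u^\sharp=u-u^\flat.$$

When $\theta=0$, all terms below that contain $Q$ or $b$ are absent. We have

$$F(u)=F(u^\flat)+E-b\cdot\nabla u^\sharp,\qquad E=\mathcal N(u)-\mathcal N(u^\flat)-\big(Q(u)-Q(u^\flat)\big)\cdot\nabla u^\flat.$$

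By the mean value theorem, $|E|\le C(R')|u^\sharp|$ pointwise.

If $N\ge\Lambda$, the Fourier support of $F(u^\flat)$ lies in $|\xi|<2mN/\Lambda\le N/2$. If $N<\Lambda$, then $u^\flat=0$. In both cases $P_NF(u^\flat)=\mathcal N(0)\delta_N$ and $P_Nu^\sharp=u_N$. So (9) becomes

$$\partial_tu_N+k_N*u_N+S_K(b\cdot\nabla u_N)=S_K\Big(\mathcal N(0)\delta_N+P_NE-[P_N,b]\cdot\nabla u^\sharp\Big).$$

Put $a(t)=p(u(t))+\delta$. By (7) and (6), the right side has $\|\cdot\|_{(N)}$ norm at most

$$C(R')\big(\delta_N+\|u^\sharp\|_{(N)}\big)\lesssim C(R')(\mathcal Ha)_N.$$

Since $a\le\mathcal Ha$, Lemma 1 gives

$$a(t)\le C_0a(0)+\Gamma\int_0^t\mathcal Ha(t')\,dt'\qquad(0\le t\le\tau). \tag{11}$$

Here $\Gamma=\Gamma(R')$, while $C_0\ge1$ does not depend on $R'$.

The entries of $\mathcal H$ are nonnegative, so we may substitute (11) into itself. After $n$ steps, the remainder has $\ell^2_s$ norm at most $(R'+1)(t\Gamma\|\mathcal H\|)^n/n!$, which tends to zero. Therefore

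$$a(t)\le C_0\,e^{t\Gamma\mathcal H}a(0)\qquad(0\le t\le\tau). \tag{12}$$

Now choose $R'=3C_0(R+1)$, and then $T_R>0$ with $e^{T_R\Gamma\|\mathcal H\|}\le2$. By (12), $\|u(t)\|_{X^s}\le2C_0(R+1)<R'$ on $[0,\tau]$. By continuity in $t$, the largest admissible $\tau$ is $T$. Take $\mathcal U_R=C_0e^{T_R\Gamma\mathcal H}$. ∎

## 5. Differences

The operator $\mathcal H$ is unbounded on $\ell^2_0$, so the space $X^0$ needs one more estimate.

**Lemma 3.** *Let $j\in\{0,1\}$ and $c,w\in X^{r+j}$. Then*
$$\Big(\sum_N\|[P_N,c]\partial^jw\|_{(N)}^2\Big)^{1/2}\lesssim\|c\|_{X^{r+j}}\|w\|_{X^0}.$$
*In particular, $\|cw\|_{X^0}\lesssim\|c\|_{X^r}\|w\|_{X^0}$ for $c,w\in X^r$.*

*Proof.* Normalise $\|c\|_{X^{r+j}}=1$, expand $w=\sum_Mw_M$, and put $L=\max(M,N)$.

If $L<8\min(M,N)$, then $\|[P_N,c]\partial^jw_M\|_{(N)}\lesssim\|w_M\|_{(M)}$. This follows from (3), together with (7) when $j=1$.

Otherwise the symbols of $P_N$ and $P_M$ have supports more than $L/4$ apart, while $S_{L/\Lambda}c$ has Fourier support in $|\xi|<L/4$. Hence $[P_N,c]\partial^jw_M=P_N\big((c-S_{L/\Lambda}c)\,\partial^jw_M\big)$. By (3), (6) and (4),

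$$\begin{aligned}\|[P_N,c]\partial^jw_M\|_{(N)}&\lesssim\|c-S_{L/\Lambda}c\|_{(L)}\|\partial^jw_M\|_\infty\\&\lesssim L^{-r-j}M^{d/2+j}\|w_M\|_{(M)}\le L^{d/2-r}\|w_M\|_{(M)}.\end{aligned}$$

The first case contributes a band matrix with bounded entries acting on $p(w)$. The second contributes the matrix $\max(M,N)^{d/2-r}$, whose entries are square summable because $r>d/2$. Both are bounded on $\ell^2$.

The product bound follows from $P_N(cw)=cw_N+[P_N,c]w$. ∎

**Proposition 4.** *Let $K\le K'\le\infty$. Let $u,v\in C_TX^s$ solve $(1_K)$ and $(1_{K'})$ respectively, with norms at most $R'$. Then*
$$\|u-v\|_{C_TX^0}\le C(R',T)\big(\|u(0)-v(0)\|_{X^0}+K^{-r}\big),$$
*where $\infty^{-r}=0$ and $C(R',T)$ is nondecreasing in $T$. If $Q\equiv0$ and $K=\infty$, the same holds with $X^s$ in place of $X^0$.*

*Proof.* Put $w=u-v$ and $b=Q(u)$. Subtracting the equations (9) gives

$$\partial_tw_N+k_N*w_N+b\cdot\nabla w_N=P_Nf-[P_N,b]\cdot\nabla w,$$

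where

$$f=\Big\{\mathcal N(u)-\mathcal N(v)-\big(Q(u)-Q(v)\big)\cdot\nabla v\Big\}+(S_K-I)F(u)-(S_{K'}-I)F(v).$$

The expression in braces equals $c_1w+c_2\bar w$, where $c_1,c_2$ are polynomials in $u,\bar u,v,\bar v$ and, if $\theta=1$, in $\nabla v$. By the algebra property, $c_1,c_2$ are bounded in $X^r$, and $b$ is bounded in $X^{r+1}$ (it is zero if $\theta=0$). Lemma 3 and (5) give

$$\|f\|_{X^0}\le C(R')\big(\|w\|_{X^0}+K^{-r}\big).$$

Apply Lemma 1 to $w_N$, take the $\ell^2$ norm in $N$, and use Lemma 3 for the commutator. This yields

$$\|w(t)\|_{X^0}\lesssim\|w(0)\|_{X^0}+C(R')\int_0^t\big(\|w(t')\|_{X^0}+K^{-r}\big)\,dt'.$$

Gronwall's inequality proves the first assertion.

If $Q\equiv0$ and $K=\infty$, there is no commutator, and $\|f\|_{X^s}\le C(R')\|w\|_{X^s}$ by the algebra property. Take the $\ell^2_s$ norm instead. ∎

## 6. Proof of the theorem

Parts **(b)** and **(d)**, and their versions for arbitrary $T$, follow from Propositions 2 and 4 with $K=K'=\infty$. Parts (a) and (c) both follow from the next claim.

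**Claim.** *Let $T\le T_R$ and $K_n\to\infty$, where $K_n=\infty$ is allowed. Let $u^n\in C_TX^s$ solve $(1_{K_n})$. Suppose that $u^n(0)\to u_0$ in $X^s$, with $\|u_0\|_{X^s}<R$. Then $u^n$ converges in $C_TX^s$ to a solution of (1) with initial value $u_0$.*

*Proof.* After discarding finitely many terms, Proposition 2 applies to every $u^n$. The map $p:X^s\to\ell^2_s$ is Lipschitz, so the majorants $\mathcal U_R(p(u^n(0))+\delta)$ converge in $\ell^2_s$. Their tails over $N>L$ therefore have norm at most some $\varepsilon_L$, independent of $n$, with $\varepsilon_L\to0$. Splitting the norm at frequency $L$ gives

$$\|u^n-u^{n'}\|_{C_TX^s}\le L^s\|u^n-u^{n'}\|_{C_TX^0}+2\varepsilon_L.$$

By Proposition 4, the first term on the right tends to zero as $n,n'\to\infty$. So $(u^n)$ is Cauchy in $C_TX^s$. Call its limit $u$. Then $u^n\to u$ and $F(u^n)\to F(u)$ uniformly. For each fixed $N$ we have $S_{K_n}P_N=P_N$ for large $n$, so we can pass to the limit in (9). ∎

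**Proof of (a).** Let $\mathcal B_K$ be the closed subspace of $C_b$ consisting of functions with Fourier support in $|\xi|\le2K$. On $\mathcal B_K$ we have $P_N=0$ for $N>4K$. So the $X^s$ norm is equivalent there to the supremum norm, with constants depending on $K$. Also, $\nabla$ and $A(D)$ act on $\mathcal B_K$ by convolution with integrable kernels.

Hence the vector field $u\mapsto-A(D)u+S_KF(u)$ maps $\mathcal B_K$ to itself and is Lipschitz on bounded sets. By Picard's theorem, $(1_K)$ has a solution in $\mathcal B_K$ with initial value $S_Ku_0$, which continues as long as it stays bounded.

By (5), $S_Ku_0\to u_0$ in $X^s$, so $\|S_Ku_0\|_{X^s}<R$ for large $K$. Proposition 2 then shows that these solutions exist on all of $[0,T_R]$. Apply the Claim.

**Proof of (c).** Take $R>\|u\|_{C_TX^s}$. The Claim with $K_n=\infty$, together with uniqueness, shows that $u^n\to u$ in $X^s$ uniformly on $[0,\min(T,T_R)]$. Repeat the argument from the end of that interval. Finitely many steps cover $[0,T]$. ∎

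## 7. Remarks

Nothing in this section is used in the proof above.

**Real and almost periodic solutions.** The solution is a uniform limit of solutions of ODEs. It therefore stays in any closed real-linear subspace $Y\subset C_b$ such that $S_Ku_0\in Y$ and the vector field maps $\mathcal B_K\cap Y$ into $Y$, for all $K$. This recovers the other results of [Z].

- If $\overline{A(\xi)}=A(-\xi)$ and $\mathcal N(\mathbb R)\subset\mathbb R$, let $Y$ be the real-valued functions. Writing a real polynomial coefficient as $Q(\operatorname{Re}u)$ gives the real-valued theorem, which covers KdV and Benjamin–Ono.
- For an additive subgroup $\Sigma\subset\mathbb R^d$, let $Y$ be the uniform closure of the span of $\{e^{i\lambda\cdot x}:\lambda\in\Sigma\}$. This is an algebra, stable under conjugation and under convolution with integrable kernels. So almost periodicity with frequencies in $\Sigma$ is preserved.

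**The reality of $Q$ cannot be dropped.** Take $d=1$, $\mathcal N=0$ and $Q=i(1+|u|^2)$. There are plane-wave solutions $u=\beta(t)e^{i\xi x}$, and they satisfy $|\beta|'=\xi(1+|\beta|^2)|\beta|$. With $\beta(0)=\xi^{-s-\sigma/2}$ and $\xi\to+\infty$, the data stay bounded in $X^s$. The solutions blow up in time $O(\xi^{-1}\log\xi)$, which is incompatible with (a) and (b).

**The continuity of $A$ cannot be dropped.** For $d\ge2$ it follows from (2). For $d=1$, (2) gives one-sided limits $A(0\pm)$. Take $F=0$ and a Schwartz function $f$. Then $e^{-tA(D)}P_1f$ is a solution in $C_TH^s\subset C_TX^s$. By linearity and (4), part (b) implies

$$\|P_1e^{-tA(D)}P_1f\|_\infty\lesssim\|f\|_\infty$$

for all small $t>0$. So $\phi^2e^{-tA}$ agrees almost everywhere with the Fourier transform of a finite measure, which is continuous. This forces $A(0+)=A(0-)$.
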